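# Seshadri Constants of Abelian Varieties and the Maximum Principle

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of Lazarsfeld's inequality [L1] between the Seshadri constant of an abelian variety and the length of its shortest period. The proof applies the maximum principle twice on a compact Riemann surface, once inside a ball and once outside it.

Let $A$ be a complex abelian variety of dimension $g$, and let $L$ be an ample line bundle on $A$. Write $f:Y\to A$ for the blow-up of the origin and $E$ for the exceptional divisor. Following Demailly [Dem], the Seshadri constant of $L$ is
$$\epsilon(A,L)=\sup\{\,\epsilon\ge 0 \mid f^*L-\epsilon E \text{ is nef}\,\},$$
where nef means of non-negative degree on every irreducible curve in $Y$.

Next write $A=\mathbf C^g/\Lambda$, choosing linear coordinates in which the Hermitian form $H$ of $L$ satisfies $H(z,z)=|z|^2$. The invariant of Buser and Sarnak [BS] is
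$$m(A,L)=\min_{\lambda\in\Lambda-\{0\}}|\lambda|^2 .$$

**Theorem** (Lazarsfeld). *Every polarized abelian variety satisfies*
$$\epsilon(A,L)\ \ge\ \frac{\pi}{4}\,m(A,L).$$

The statement in [L1] concerns principal polarizations. Bauer [Ba] observed that the proof there works for any type.

The earlier proofs start, as ours does, from Lazarsfeld's observation that a Euclidean ball of radius $\frac12\sqrt{m(A,L)}$ embeds in $A$. In [L1] (see also [L2, Theorem 5.3.6]) the ball is used to glue together a Kähler form on $Y$, by the symplectic blow-up of [McDP]. A version for plurisubharmonic weights, which also allows ellipsoids, appears in [LW].

The shortest earlier argument known to me is the one in Hwang and To [HT, §§2–3], specialized from a subtorus to a point. One expresses the degree of a curve as its area, and quotes the Lelong–Federer inequality: an analytic curve in a ball of radius $r$, with multiplicity $\mu$ at the center, has area at least $\mu\pi r^2$. The work then lies in that inequality. Its usual proof combines a monotonicity formula, obtained from Stokes' theorem, with the identification of the limiting density as the multiplicity [T].

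The proof below needs no gluing and no estimate of areas, and it uses no differential forms or currents. A curve that violates nefness carries, by Riemann's inequality, a meromorphic section of a *negative* power of $L$ with poles only over the origin. The maximum principle then shows directly that the poles must have high order. Apart from these two facts about Riemann surfaces, we use only the standard description of $L$ in terms of $H$.

Playing a dimension count against a Schwarz lemma is a classical method of Siegel and Andreotti; see Bost [Bo] for a modern account. I have not seen it applied to the Theorem in this way.

## §1. Sections with Poles over the Origin

We first fix notation. Let $C$ be a compact connected Riemann surface, and let $\nu:C\to A$ be a non-constant holomorphic map whose image contains $0$. Denote by $D$ the scheme-theoretic fibre $\nu^{-1}(0)$. This is the effective divisor whose coefficient at a point over $0$ is the least order of vanishing there of the coordinates $z_1,\dots,z_g$ of $\nu$.

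**Main Lemma.** *Let $k$ and $n$ be positive integers. If $\nu^*L^{-k}\otimes\mathcal O_C(nD)$ has a non-zero holomorphic section, then*
$$\frac nk\ \ge\ \frac{\pi}{4}\,m(A,L).$$

We prove this in §2, after deducing the Theorem from it.

*Proof of Theorem.* Take any rational number $n/k>\epsilon(A,L)$, with $k,n>0$. Then $kf^*L-nE$ is not nef, so some irreducible curve $C'\subset Y$ satisfies
$$n\,(E\cdot C')\ >\ k\,(f^*L\cdot C')\ \ge\ 0 .$$
Thus $C'$ meets $E$. It does not lie in $E$, because $\mathcal O_E(E)=\mathcal O_{\mathbf P^{g-1}}(-1)$. The normalization $C$ of $C'$ therefore comes with a map $\nu:C\to A$ as above, and $E$ pulls back to $D$.

The displayed inequality says that $N=\nu^*L^{-k}\otimes\mathcal O_C(nD)$ has positive degree. After multiplying $k$ and $n$ by the same large integer, Riemann's inequality gives
$$h^0(C,N)\ \ge\ \deg N+1-\operatorname{genus}(C)\ >\ 0 .$$
By the Main Lemma, $n/k\ge\frac\pi4\, m(A,L)$. Now let $n/k$ decrease to $\epsilon(A,L)$. ∎

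## §2. Proof of Main Lemma

By the Appell–Humbert theorem [LB, §2.2], local sections of $L$ are holomorphic functions $\theta$ on $\Lambda$-invariant open subsets of $\mathbf C^g$ satisfying
$$\theta(z+\lambda)=\chi(\lambda)\,e^{\pi H(z,\lambda)+\frac\pi2|\lambda|^2}\,\theta(z)\qquad(\lambda\in\Lambda),$$
where $|\chi(\lambda)|=1$. Hence $|\theta|^2e^{-\pi|z|^2}$ is $\Lambda$-periodic and defines a metric on $L$. In the induced metric, a local section of $L^{-k}$ represented by a function $h$ has squared norm $|h|^2e^{k\pi|z|^2}$.

Put $R=\frac12\sqrt{m(A,L)}$. Two points of the ball $B=\{|z|<R\}$ are at distance less than $2R$, so they cannot differ by a non-zero period. We may therefore regard $B$ as an open subset of $A$, and $z=(z_1,\dots,z_g)$ as a holomorphic map on $U=\nu^{-1}(B)$. Note that $U\ne C$, since otherwise $z$, and hence $\nu$, would be constant.

View the given section as a meromorphic section $s$ of $\nu^*L^{-k}$ with poles bounded by $nD$. On $U$ it is represented by a meromorphic function $h$. Consider the two functions
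$$u=\|s\|^2\ \ \text{ on } C-D,\qquad\qquad v=|h|^2\,|z|^{2n}\ \ \text{ on } U .$$
Both are continuous and subharmonic, being locally sums of squared moduli of holomorphic functions. Indeed,
$$v=\sum_{i_1,\dots,i_n}|h\,z_{i_1}\cdots z_{i_n}|^2 ,$$
and in each term the $n$ coordinates cancel the poles of $h$. Near any point of $C-D$ we have $u=|h|^2e^{k\pi|z|^2}$, where now $z$ is a local lift of $\nu$ and $h$ is the corresponding holomorphic representative of $s$. Expanding the exponential gives a locally uniformly convergent sum of the required form.

We use the maximum principle in the following form: if $K\subsetneq C$ is compact and non-empty, then a continuous subharmonic function on a neighborhood of $K$ attains its maximum over $K$ at a point of the topological boundary of $K$. No regularity of the boundary is required.

For $0<r<R$, divide $C$ into an inner and an outer part:
$$C_{\rm in}(r)=\{p\in U: |z(p)|\le r\},\qquad C_{\rm out}(r)=C-\{p\in U:|z(p)|<r\}.$$
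These are non-empty compact proper subsets of $C$, lying in $U$ and in $C-D$ respectively. Each contains the compact set $S(r)=\{p\in U:|z(p)|=r\}$, and the boundary of each lies in $S(r)$. Writing $M(r)$ for the maximum of $|h|^2$ on $S(r)$, we obtain
$$\max_{C_{\rm in}(r)}v=M(r)\,r^{2n},\qquad\qquad \max_{C_{\rm out}(r)}u=M(r)\,e^{k\pi r^2}. \tag{$*$}$$
Here $M(r)>0$, since otherwise $s$ would vanish on a neighborhood of $D$, and hence identically.

As $r$ increases, $C_{\rm in}(r)$ grows and $C_{\rm out}(r)$ shrinks. So the first quantity in $(*)$ is non-decreasing and the second is non-increasing. Their quotient
$$r^{2n}e^{-k\pi r^2}$$
is therefore non-decreasing on $(0,R)$. Its logarithmic derivative is $2n/r-2k\pi r$, so $n/k\ge\pi r^2$ for all $0<r<R$. Consequently
$$\frac nk\ \ge\ \pi R^2=\frac\pi4\,m(A,L).\qquad ∎$$
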